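\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ep}{E_{q\bar q}}

\title{\bf Pair Creation and the Onset of Drag \\ in $\mathcal{N}=4$ SYM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the full nonlinear dynamics of the string dual to a finite-mass quark in a strongly-coupled $\cN=4$ super-Yang-Mills plasma. Our main result is that a quark which has lost contact with its antiquark, in a causal sense that we specify, follows the trajectory predicted by the drag formula of Herzog \emph{et al.} and Gubser all the way to its stopping point. This behavior had been seen numerically in collinear examples. We prove it for three-dimensional motion and large gluonic excitations, with an error that vanishes as a power of $\sqrt{\lambda}T/m$ when the ratio of energy to mass is bounded. For any mass, we give explicit conditions under which contact is lost at creation, and show that the energy and range of the quark are then bounded independently of the energy of the pair. We also show that the drag formula, evaluated at the mean velocity, is an exact lower bound on the work needed to displace a quark from rest.
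\end{abstract}

\section{Introduction}

Heavy quarks produced in nuclear collisions give up much of their energy to the quark-gluon plasma, and the AdS/CFT correspondence \cite{malda} is one of the few tools that can describe this process at strong coupling \cite{review}. The basic result for $\cN=4$ super-Yang-Mills (SYM) is the drag force of \cite{hkkky,gubser} (see also \cite{ct}). It was derived for a quark pulled at constant velocity, and for one that has almost stopped. A quark in a collision is in neither situation. It appears together with an antiquark, its gluonic field is highly excited, and nothing pulls on it.

Chernicoff and G\"uijosa \cite{cg1,cg2}, extending \cite{hkkky}, examined this problem numerically for several back-to-back initial conditions. They found that the drag formula fits the trajectory once the separation of the pair exceeds the screening length. Analytic treatments have been perturbative. Beuf, Marquet and Xiao \cite{beuf} computed the first two corrections in $\sqrt\lambda T/m$, assuming that the string stays close to a trailing string at every instant. G\"uijosa and Pedraza \cite{gp} obtained the first thermal correction at early times. Recent work describes the fluctuations around the mean drag \cite{rsw}. We know of no argument showing that a strongly excited string reaches the drag regime. Even at constant velocity this is normally assumed \cite{gpry}.

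In the present text we supply such an argument. In place of a solution of the string equations, we use inequalities that hold along null curves of the worldsheet. Section \ref{isolatedsec} applies them to a quark under an arbitrary force. Section \ref{pairsec} treats pair creation, and contains the main result, (\ref{main1}) and (\ref{main2}). The string is classical throughout.

\section{Basic Setup}

We measure lengths in units of $z_h=1/\pi T$ and energies in units of $\sqrt\lambda T/2$. The plasma is dual to the geometry
\begin{equation}
G_{mn}dx^mdx^n={R^2\over z^2}\left(-h\,dt^2+d\vec x^{\,2}+{dz^2\over h}\right),\qquad h=1-z^4~.
\end{equation}
The quark is the endpoint of a string, held at the tip $z=\eps<1$ of a stack of D7-branes \cite{kk}. Its thermal rest mass is $M=1/\eps-1$, and for a heavy quark $\eps\simeq\sqrt\lambda T/2m$. In these units the drag force of \cite{hkkky,gubser} is $-\gamma\vec v$, with $\gamma=(1-v^2)^{-1/2}$. At leading order in $\eps$ it predicts
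\begin{equation}\label{drag}
{d(\gamma\vec v)\over dt}=-\eps\,\gamma\vec v~.
\end{equation}

We will also use the time $s=t-\int_\eps^z z'^4dz'/h(z')$, which equals $t$ at the quark. The metric is then proportional to $-ds^2+d\vec x^{\,2}+dz^2+z^4(ds-dz)^2$. It is regular at the horizon, and every causal curve obeys $d\vec x^{\,2}+dz^2\le ds^2$.

Choose null worldsheet coordinates $\sigma^\pm$, with the quark at $\sigma^+=\sigma^-$ and the string at $\sigma^-\ge\sigma^+$. Subscripts $\pm$ denote derivatives. The tangents $X_\pm$ are nonzero, null and future-directed, so we can write
\begin{equation}
X_-=t_-(1,\sqrt h\,\vec n,hc)~,\qquad X_+=t_+(1,\sqrt h\,\vec\ell,hb)~,\qquad n^2+c^2=\ell^2+b^2=1~.
\end{equation}
We call their integral curves $-$ rays and $+$ rays, and let $C_t$ be the $-$ ray that leaves the quark at time $t$. The embedding is taken to be smooth, apart from a possible kink along $C_0$. Folds and cusps are allowed.

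The Nambu-Goto equations for $t$ and $\vec x$ express the existence of potentials $E$ and $\vec P$ with
\begin{equation}\label{potentials}
E_\mp=\pm{h\,t_\mp\over z^2}~,\qquad \vec P_\mp=\pm{\vec x_\mp\over z^2}~.
\end{equation}
Their differences give the energy and momentum of a string segment. (The same fluxes govern null endpoints with finite momentum \cite{fg}.) If the quark has velocity $\vec u$ and feels an external force $\vec F$, then along its worldline $d\vec P=-\vec F dt$ and $dE=-\vec F\cdot\vec u\,dt$. For an unforced quark, $t_+=t_-$ and $\vec x_+=\vec x_-$ there.

The $t$ and $z$ equations can be written as
\begin{align}
\p_+\!\left({h\,t_-\over z^2}\right)&={h\,t_+t_-\over z^3}(1+z^4)(c-b)~,\label{teq}\\
\p_+\!\left({z_-\over z^2}\right)&={h\,t_+t_-\over z^3}\left[(1+z^4)(1-bc)-h\,\vec n\cdot\vec\ell\,\right]\ge0~.\label{zeq}
\end{align}
The sign follows from $\vec n\cdot\vec\ell+bc\le1$. Hence $z_-\ge0$ is preserved along $+$ rays. Since $c=z_-/ht_-$, these two equations give $\p_+c=t_+[(1+z^4)n^2-h\,\vec n\cdot\vec\ell\,]/z$. Setting $c=\tanh\rho$, we find that along any $+$ ray
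\begin{equation}\label{rhoeq}
{d\rho\over dt}\ge{1+z^4-h\,|\vec\ell\,|\cosh\rho\over z}~.
\end{equation}

This implies that, for $z\ge\eps$ and any constant $K\ge\sqrt5/2$, the condition
\begin{equation}\label{cone}
(z^2-\eps^2)\,|\vec x_-|\le K z_-
\end{equation}
is also preserved along $+$ rays. To see this, put $a=z^2-\eps^2$, so that (\ref{cone}) reads $\rho\ge\rho_0(z)$ with $\sinh\rho_0=a/K\sqrt h$. Along the ray $d\rho_0/dt=hb\rho_0'$. By (\ref{rhoeq}) and the Cauchy-Schwarz inequality, $\rho$ cannot cross below $\rho_0$ if
$$
(1+z^4)^2-h^2\cosh^2\!\rho_0-(zh\rho_0')^2
=4z^4-{ha^2\over K^2}-{4z^4(1-\eps^2z^2)^2\over K^2h+a^2}
$$
is nonnegative. Now $(1-\eps^2z^2)^2=a^2+h(1-\eps^4)\le a^2+h$, while $a\le z^2$ and $K^2h+a^2\le K^2$. The expression is therefore at least $hz^4(4K^2-5)/K^2\ge0$.

We say that the quark is \emph{released} at $t=0$ if $C_0$ reaches the horizon, and satisfies $z\ge\eps$ and (\ref{cone}) up to that point. This is a condition on a single ray. Every point of a later $C_t$ is joined to $C_0$ by a $+$ ray, so by (\ref{zeq}) it has $z_-\ge0$, and hence $z\ge\eps$. It follows that (\ref{cone}) holds on every later $C_t$, which again descends to the horizon.\footnote{The evolution does not break down before this happens. The equations say that $X_\mp$ is parallel transported along $\pm$ rays. In the coordinates $(s,\vec x,z)$ the connection is bounded for $\eps\le z\le1$, and causal curves have Euclidean length at most $\sqrt2\,\Delta s$. Thus $X_\pm$ stay bounded and nonzero while $s$ is bounded, which allows the semilinear system to be continued.} Whatever lies on the string beyond the end of $C_0$, including an antiquark, can no longer affect the quark. In the spirit of \cite{mikhailov,cg1}, we define the intrinsic energy and momentum of the quark on these null curves,
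\begin{equation}
e(t)=\int_{C_t}{h\,dt\over z^2}~,\qquad \vec p\,(t)=\int_{C_t}{d\vec x\over z^2}~.
\end{equation}
Integrals over $C_t$ always stop at the horizon.

\section{Isolated Quark at Finite Temperature}\label{isolatedsec}

\subsection{Constant velocity}

The trailing string of \cite{hkkky,gubser} is $\vec x=\vec v\,\theta$, where $\theta=t-\int_\eps^z z'^2dz'/h(z')$. Up to a constant, $\theta=s-z+\arctan z$. To compare an arbitrary worldsheet with this one, we fix any vector $\vec v$ with $v<1$ and define
\begin{equation}\label{Phi}
\Phi_v=E-\vec v\cdot\vec P+{1\over\gamma z}+\gamma\vec v\cdot(\vec x-\vec v\,\theta)~.
\end{equation}
Using (\ref{potentials}), its derivatives factorize:
\begin{align}
\p_-\Phi_v&=\ \ \,\left({1\over z^2}-\gamma\right)t_-\left[1+{z^2\over\gamma}-\sqrt h\,\vec v\cdot\vec n-\left({1\over\gamma}+z^2\right)c\right],\label{Phiminus}\\
\p_+\Phi_v&=-\left({1\over z^2}+\gamma\right)t_+\left[1-{z^2\over\gamma}-\sqrt h\,\vec v\cdot\vec\ell+\left({1\over\gamma}-z^2\right)b\right].
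\end{align}
Both square brackets are nonnegative, by the Cauchy-Schwarz inequality and the identities $hv^2+(1/\gamma\pm z^2)^2=(1\pm z^2/\gamma)^2$.

In particular $\Phi_v$ cannot increase along a $+$ ray, so for a released quark its maximum over $C_t$ cannot increase with $t$. Let $S_v(t)\ge0$ be this maximum minus the value at the quark. Along the quark worldline, $d\Phi_v=-(\vec F-\gamma\vec v)\cdot(\vec u-\vec v)\,dt$. We conclude that
\begin{equation}\label{mono}
\int_{t_a}^{t_b}\!dt\,(\vec F-\gamma\vec v)\cdot(\vec u-\vec v)\ \ge\ S_v(t_b)-S_v(t_a)
\end{equation}
\emph{for any mass, any trajectory, any $0\le t_a<t_b$ and any constant $\vec v$.}

This one family of inequalities determines the force, by a device due to Minty \cite{minty}. Suppose that a released quark is pulled at constant velocity $\vec u$, with the string in any state. Let $\langle\vec F\rangle$ be the force averaged over a time $\tau$. Taking $\vec v=\vec u+\vec\delta$ in (\ref{mono}) gives $\vec\delta\cdot(\langle\vec F\rangle-\gamma\vec v)\le S_v(0)/\tau$. The direction of $\vec\delta$ is arbitrary, and with $|\vec\delta\,|=\tau^{-1/2}$ we obtain
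\begin{equation}\label{meanforce}
\langle\vec F\rangle={\vec u\over\sqrt{1-u^2}}+\cO(\tau^{-1/2})~.
\end{equation}
The stationary drag is thus reached, on average, from every released configuration.

\subsection{Accelerated motion}

Consider next a quark that is at rest, with a vertical string, until $t=0$. An arbitrary force then displaces it by $\tau\vec v\neq0$ in a time $\tau$. It was found in \cite{cg1} that shortly after such a push the quark can lose energy well below the stationary rate. We will show that the total work $W$ nevertheless cannot fall below the stationary value.

The stationary power $v'^2/\sqrt{1-v'^2}$ is a convex function of $\vec v\,'$. Let $\vec A\cdot\vec v\,'-B$ be its tangent plane at $\vec v$, so that $B>0$ and $\vec A\cdot\vec v-B=\gamma v^2$. Evaluating the tangent plane inequality at $v'=\sqrt h$ gives, for all $0<z<1$,
\begin{equation}\label{tangent}
|\vec A|\sqrt h\le{h\over z^2}+B~.
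\end{equation}
Define $z_1$ by $h(z_1)=Bz_1^2$. At this point (\ref{tangent}) says that $A^2z_1^2\le4B$. Now let
$$
\Psi=E+\vec A\cdot\vec x-Bt+g(z)~,\qquad g'=\min\left(0,{B\over h}-{1\over z^2}\right).
$$
On the vertical ray $C_0$ we have $d\Psi=(1/z^2-B/h+g')\,dz\le0$. On a $+$ ray,
$$
{d\Psi\over dt}=-{h\over z^2}-B+\sqrt h\,\vec A\cdot\vec\ell+hg'b~.
$$
For $z\ge z_1$ this is nonpositive by (\ref{tangent}). For $z<z_1$ it is nonpositive because $A^2z^2\le4B$ is equivalent to $hA^2+(B-h/z^2)^2\le(B+h/z^2)^2$.

Starting from the quark at $t=0$, we can reach the quark at $t=\tau$ by following $C_0$ and then a $+$ ray. Since $\Psi$ does not increase along this path, $-W+\tau\vec A\cdot\vec v-B\tau\le0$. Restoring units,
\begin{equation}\label{work}
W\ \ge\ {\pi\over2}\sqrt\lambda\,T^2\,{v^2\over\sqrt{1-v^2}}\;\tau~.
\end{equation}
\emph{The drag formula at the mean velocity is therefore a lower bound on the work, for any mass, trajectory and duration.} The coefficient is optimal. By (\ref{meanforce}), it is approached as $\tau\to\infty$ when the quark is pulled steadily at any speed below the limiting velocity $\sqrt{1-\eps^4}$.

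\section{Pair Creation within the Plasma}\label{pairsec}

\subsection{Energy retained by the quark}

From now on $\vec F=0$. As in \cite{hkkky,cg1}, a color-singlet pair of energy $\Ep$ is described by a string that is pointlike at $t=0$, located at $z=\eps$. We allow any initial velocity profile with $z_+=z_-\ge0$.

The worldsheet domain of dependence of these data is a triangle, whose future sides are $C_0$ and the corresponding ray from the antiquark. By (\ref{zeq}) and its mirror image, $z_\pm\ge0$ in the triangle, so $z\ge\eps$ there. Condition (\ref{cone}) holds trivially at $t=0$, and hence throughout the triangle, with $K=\sqrt5/2$. Both particles are therefore released at $t=0$ unless the apex of the triangle lies outside the horizon.

Suppose that it does. On the initial string, $z_-d\sigma^-/z^2=c\,dE/2$. Transporting this to $C_0$ with (\ref{zeq}), we get
$$
M>{1\over\eps}-{1\over z_{\rm apex}}=\int_{C_0}{dz\over z^2}\ge{1\over2}\int_{t=0}c\,dE~.
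$$
It follows that \emph{the quark and antiquark are released at creation whenever}
\begin{equation}\label{release}
\int_{t=0}c\,dE\ \ge\ 2M~.
\end{equation}
The left-hand side is $\Ep$ times the energy-weighted average of the radial component of the initial velocity. Because $E$ decreases along $+$ rays, a released quark has $e(0)\le\Ep$.

At high energy, it has much less. For $z\ge\eps$ and $0\le\sinh\rho\le\eps^2$, (\ref{rhoeq}) gives $d\rho/dt\ge(2z^4-\eps^4/2)/z\ge3\eps^3/2$. Every $+$ ray starts at $t=0$ with $\rho\ge0$. So at all points later than $t_*=2/(3\eps)$ we have $\sinh\rho\ge\eps^2$, and $1/c\le1+\eps^{-2}$. On $C_t$ the energy element is $h\,dt/z^2=dz/cz^2$. Splitting the ray at time $t_*$, we find
\begin{equation}\label{cap}
e(t)\ \le\ {t_*\over\eps^2}+\left(1+{1\over\eps^2}\right)M\ <\ {5\over3\eps^3}~.
\end{equation}
The same estimate applies to both future sides of a triangle that stays outside the horizon, and their energies add up to $\Ep$. Hence $\Ep\ge10/(3\eps^3)$ also guarantees release at creation, for every profile in our class.

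For a heavy quark, (\ref{cap}) says that \emph{the quark retains at most an energy $20m^3/(3\lambda T^2)$, however energetic the pair}. The power of $\eps$ cannot be improved. If a sufficiently energetic segment next to the quark starts with a common horizontal velocity, $C_0$ is a null geodesic with $c^2=(z^4-\eps^4)/(1-\eps^4)\le z^4$, and then $e(0)\ge(\eps^{-3}-1)/3$. A different energy bound, due to radiation in external color fields, was proposed in \cite{kharzeev}.

The adjoint pairs of \cite{cg1} start instead as a vertical string with a transverse velocity $\vec V(z)$. If $V^2<h$, and $V=\cO(h)$ at the horizon, (\ref{cone}) holds initially for some $K$. Such a quark is released at $t=0$, and obeys (\ref{cap}) by the same argument.

\subsection{Distance traveled}

Let $\vec x(t)$ be the position of a released quark and $\vec y(t)$ the point where $C_t$ meets the horizon. Write $\vec q=d\vec x/dz$ along $C_t$, and $\vec q_h$ for its value at the horizon. There $ht_\pm=z_\pm\ge0$. Moving along the curve $z=1$, we have $z_+d\sigma^++z_-d\sigma^-=0$, and (\ref{potentials}) gives
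$$
dE=2z_-d\sigma^-=-2z_+d\sigma^+~,\qquad d(\vec x+\vec P)=2\vec x_-d\sigma^-~.
$$
Since $E$ and $\vec P$ are constant at an unforced endpoint, we obtain the exact balance law
\begin{equation}\label{balance}
d(\vec y+\vec p\,)=\vec q_h\,de~,\qquad de\le0~,\qquad|\vec q_h|\le{K\over1-\eps^2}~.
\end{equation}

On $C_t$ we also have $(1-z^2)|d\vec x|\le h\,dt$ by causality, and $(z^2-\eps^2)|d\vec x|\le Kh\,dt$ by (\ref{cone}). Adding the two,
\begin{equation}\label{pbound}
\int_{C_t}{|d\vec x|\over z^2}\le{1+K\over1-\eps^2}\,e(t)~.
\end{equation}
The vector $\vec y+\vec p-\vec x=\int_{C_t}(1+z^{-2})\,d\vec x$ is bounded by twice this quantity. Integrating (\ref{balance}) then yields $|\vec x(t)-\vec x(0)|\le(4+5K)\,e(0)/(1-\eps^2)$. For a singlet pair released at creation, (\ref{cap}) turns this into
\begin{equation}\label{range}
|\vec x(t)-\vec x(0)|\ <\ {16\over\eps^3(1-\eps^2)}\qquad\mbox{for all $t$}~.
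\end{equation}
\emph{The range of the quark is thus bounded independently of $\Ep$.} We do not claim that the power of $\eps$ here is optimal. Note that the limiting velocity \cite{argyres,cg1} does not by itself imply such a bound, since energy stored in the string might have kept the endpoint near that velocity over a distance proportional to $\Ep$.

\subsection{The drag regime}

We come now to the main result. Fix $K$ and a number $\Gamma$, and let $C$ denote constants that depend only on these two.

\emph{Suppose that an unforced quark is released at $t=0$ with $e(0)\le\Gamma/\eps$, and that $\eps$ is small enough (depending on $K$ and $\Gamma$). Then there is a time $t_1\le\eps^{-2/3}$ and a solution $\vec v(t)$ of the drag equation (\ref{drag}) such that}
\begin{align}
|\eps\,\vec p-\gamma\vec v\,|+|\eps\,e-\gamma|&\le C\eps^{1/6}&&\mbox{for all }t\ge t_1~,\label{main1}\\
\eps\left|\vec x(t)-\vec x(0)-\int_0^t\vec v\,dt'\right|&\le C\eps^{1/6}\ln(1/\eps)&&\mbox{for all }t\ge0~.\label{main2}
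\end{align}
In particular this holds, with $C$ depending only on $\Gamma$, for every singlet pair that satisfies (\ref{release}) and $\Ep\le\Gamma/\eps$. The initial excitation energy may be comparable to the quark mass, and no bound on derivatives of the initial data is needed.

We will first show that the quark sheds its excitations. We will then compare it with (\ref{drag}) by the relative entropy method familiar from conservation laws \cite{dafermos}.

\medskip\noindent\emph{Extent of the rays.}
Let $\delta s$ and $\delta\vec x$ be the coordinates of a point of $C_t$ relative to the quark at time $t$. Along the ray,
$$
{ds\over dz}=1+{\sqrt{1+hq^2}-1\over h}\le1+\min\left({q^2\over2},{q\over\sqrt h}\right).
$$
For $z\ge2\eps$, (\ref{cone}) gives $q\le2K/z^2$, so $ds\le Cdz/z^2$ and $dE,|d\vec P|\le Cdz/z^4$. For $z\le\zeta\le1/2$ we can instead use $ds\le dt\le2\zeta^2dE$. Hence $\delta s\le C(\zeta^2/\eps+1/\zeta)$. With $\zeta=\eps^{1/3}$,
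\begin{equation}\label{lever}
\int_{C_t}|d\vec x|\le\int_{C_t}ds\le CD~,\qquad D\equiv\eps^{-1/3}~.
\end{equation}
This is the $E^{1/3}$ scaling known for light quarks \cite{cjky}.

\medskip\noindent\emph{A measure of excitation.}
Define
$$
\vec\Pi={1\over M}\int_{C_t}{\sqrt h\,d\vec x\over z^2}~,\qquad
\vec w={\vec\Pi\over\sqrt{1+\Pi^2}}~,\qquad
\beta_v={e\over M}-\vec v\cdot\vec\Pi-\sqrt{1-v^2}~.
$$
Since $h\,dt=(dz^2+h\,d\vec x^{\,2})^{1/2}$ on $C_t$, the triangle inequality gives $\sqrt{1+\Pi^2}\le e/M\le C$. As a function of $\vec v$, $\beta_v$ has Hessian at least the identity and is minimal at $\vec w$. Therefore
\begin{equation}\label{coercive}
\beta_v\ge\beta_w+{1\over2}|\vec v-\vec w|^2~,\qquad\beta_w={e\over M}-\sqrt{1+\Pi^2}\ge0~.
\end{equation}
Here $\beta_w$ is the energy, in units of $M$, in excess of the mass shell. From $1-\sqrt h\le z^4$ and (\ref{lever}) we have $\eps\vec p=\vec\Pi+\cO(\eps D)$, and so
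\begin{equation}\label{betaep}
\beta_v=\eps\,(e-\vec v\cdot\vec p\,)-\sqrt{1-v^2}+\cO(\eps D)~.
\end{equation}

\medskip\noindent\emph{Loss of the excitations.}
The dilatation symmetry of the vacuum survives in the plasma as an inequality. Write $\{f,g\}=f_+g_--f_-g_+$, with a scalar product understood for vectors. In units of $ht_+t_-/z^2$, equations (\ref{potentials}) and (\ref{zeq}) give
\begin{align*}
\{s,E\}&=2-z^4(b+c)~,&\{\vec x,\vec P\}&=2\,\vec n\cdot\vec\ell~,\\
2(\ln z)_{+-}&=2(1+z^4-h\,\vec n\cdot\vec\ell-2z^4bc)~,&z^2\{s,z\}&=z^4(c-b)~.
\end{align*}
The second row minus $\{s,E\}-\{\vec x,\vec P\}$ sums to $2z^4[(1+\vec n\cdot\vec\ell-bc)+c(1-b)]$, which is nonnegative because $c\ge0$. Thus
\begin{equation}\label{virial}
\{s,E\}-\{\vec x,\vec P\}\ \le\ 2(\ln z)_{+-}+z^2\{s,z\}~.
\end{equation}

We integrate this over the region swept out by $C_t$ for $0\le t\le\tau$. At the endpoint, $2z_-d\sigma^+=hc\,dt\le\sqrt{1-u^2}\,dt$. At the horizon, $2z_+d\sigma^+=-de$. The first term on the right therefore contributes at most
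$$
{1\over\eps}\int_0^\tau\!\sqrt{1-u^2}\,dt+e(0)~.
$$
The second term equals $\p_-(Gs_+)-\p_+(Gs_-)$ with $G=(z^3-1)/3$, which vanishes at the horizon. It contributes at most $\tau/3+CD$.

For the left-hand side, let $\mathcal V(t)=\int_{C_t}(\delta s\,dE-\delta\vec x\cdot d\vec P)$. Differentiating with respect to $\sigma^+$ and integrating by parts along $C_t$, we find
$$
\iint\left(\{s,E\}-\{\vec x,\vec P\}\right)=\int_0^\tau(e-\vec u\cdot\vec p\,)\,dt+\Big[\mathcal V\Big]_0^\tau-\int\left(\delta s_h\,de-\delta\vec x_h\cdot d\vec p\,\right),
$$
where the subscript $h$ refers to the horizon. By (\ref{pbound}) and (\ref{lever}), $|\mathcal V|\le CD/\eps$. By (\ref{balance}), $d\vec p=\vec q_h\,de-\vec u\,dt-d(\delta\vec x_h)$. Since $e$ is monotonic, the last integral is at most $CD(1/\eps+\tau)$ in magnitude. Collecting terms and using (\ref{coercive}) and (\ref{betaep}), we arrive at
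\begin{equation}\label{decay}
\int_0^\tau\left(\beta_w+{1\over2}|\vec u-\vec w|^2\right)dt\ \le\ \int_0^\tau\beta_u\,dt\ \le\ CD\,(1+\eps\tau)~.
\end{equation}
Taking $\tau=\eps^{-2/3}$, we see that there is a time $t_1\le\eps^{-2/3}$ at which $\beta_w\le C\eps^{1/3}$.

\medskip\noindent\emph{Comparison with the drag equation.}
Let $\vec v(t)$ solve (\ref{drag}) with $\vec v(t_1)=\vec w(t_1)$. Then $\gamma\le C$, $v\le C\exp[-\eps(t-t_1)]$, and $d\vec v/dt=-\eps\vec v/\gamma^2$.

By (\ref{Phiminus}), the maximum that defines $S_v$ lies at $z=\gamma^{-1/2}\ge1/C$. The part of $C_t$ beyond this depth carries energy and momentum at most $C$. From (\ref{Phi}), (\ref{lever}) and (\ref{betaep}) it follows that
\begin{equation}\label{Sbeta}
\eps S_v=\beta_v+\cO(\eps D)~,\qquad
\eps\,{\p S_v\over\p\vec v}=\gamma\vec v-\vec\Pi+\cO(\eps D)~.
\end{equation}
The motion of the maximum does not contribute to the derivative, because $\p_-\Phi_v$ vanishes there.

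We now apply (\ref{mono}) with $\vec F=0$, and add the change due to the time dependence of $\vec v$:
$$
{d\over dt}S_{v(t)}(t)\le-\gamma\vec v\cdot(\vec u-\vec w)+\left[{\vec v\cdot(\vec\Pi-\gamma\vec v)\over\gamma^2}-\gamma\vec v\cdot(\vec w-\vec v)\right]+Cv\,\eps D~.
$$
As a function of $\vec\Pi$, the square bracket vanishes at $\vec\Pi=\gamma\vec v$, and so does its gradient, since $\gamma\vec v\cdot d\vec w=\vec v\cdot d\vec\Pi/\gamma^2$ at that point. This cancellation is where the drag equation enters. The bracket is therefore at most $Cv|\vec w-\vec v|^2\le Cv\beta_v$. Integrating from $t_1$ and using (\ref{Sbeta}),
$$
\beta_v(t)\le C\eps^{1/3}+C\eps\int_{t_1}^t dt'\,\exp[-\eps(t'-t_1)]\,\Big(\beta_v+|\vec u-\vec w|+\eps D\Big)~.
$$
Integration by parts and (\ref{decay}) show that $\eps\int_{t_1}^\infty dt'\exp[-\eps(t'-t_1)]\,|\vec u-\vec w|^2\le C\eps D$. By the Cauchy-Schwarz inequality, the term with $|\vec u-\vec w|$ then contributes at most $C(\eps D)^{1/2}=C\eps^{1/3}$. The kernel has bounded integral, so Gronwall's inequality gives $\beta_v\le C\eps^{1/3}$ for all $t\ge t_1$. Together with (\ref{coercive}), this proves (\ref{main1}).

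\medskip\noindent\emph{The trajectory.}
Let $t_2=t_1+\eps^{-1}\ln(1/\eps)$. Using $|\vec w-\vec v|\le C\eps^{1/6}$ and (\ref{decay}),
$$
\int_0^{t_2}|\vec u-\vec v|\,dt\le2t_1+C\eps^{1/6}t_2+C\sqrt{t_2D(1+\eps t_2)}\le C\eps^{-5/6}\ln(1/\eps)~.
$$
After $t_2$, the solution of (\ref{drag}) has $v\le C\eps$ and covers a distance at most $C$. By (\ref{main1}), $\vec p$ and $e$ then change by at most $C\eps^{-5/6}$. The balance law (\ref{balance}) gives the same bound on the change in $\vec y$, and $|\vec y-\vec x|\le CD$. This proves (\ref{main2}).

\medskip
To summarize, on the scale of the drag length $1/\eps$, a heavy released quark moves in a straight line with the deceleration found in \cite{hkkky,gubser}. Its stopping distance is $\eps^{-1}\sinh^{-1}(\gamma v)|_{t=0}$, up to the error in (\ref{main2}). The creation process occupies at most a fraction $\eps^{1/3}$ of the drag length, and at leading order its only effect is to select the initial velocity. This establishes, for a large class of initial conditions, the behavior observed in \cite{cg1,cg2}.

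Three limitations should be kept in mind. We have replaced the screening criterion of \cite{cg1,cg2} by a causal one, and have neither shown that the transition occurs at their screening length nor that every unbound pair is eventually released. The exponent $1/6$ is unlikely to be optimal, and for states already close to the trailing string the formal expansion of \cite{beuf} is more precise. Finally, (\ref{main1}) and (\ref{main2}) are asymptotic in the mass. The results (\ref{mono}), (\ref{work}), (\ref{release}), (\ref{cap}) and (\ref{range}) hold exactly for every $\eps<1$, including the values used to model charm and bottom quarks.

\end{document}
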